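# A telescoping proof of the sharp crossing estimate for the Brownian loop soup

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Brownian loop soup of intensity $\theta\le 1/2$ in the unit disc, a cluster joins the circle of fixed radius $\rho$ to the circle of small radius $r$ with probability of order $|\log r|^{\theta-1}$. We give a short proof of this recent theorem. Both bounds come from summing over the position of the outermost point connected to the small circle. The two loop-measure estimates needed are derived directly from the definition of the measure. The same argument gives the phase transition at $\theta=1$ for the truncated soup on the half-cylinder.

## 1. Introduction

The Brownian loop measure of a flat surface $D$ is

$$
\mu_D=\int_0^\infty\frac{ds}{s}\int_D dz\;k_s(z,z)\,\mathbb P_s^{z,z}, \tag{1}
$$

where $k_s$ is the heat kernel of standard Brownian motion in $D$ and $\mathbb P^{z,z}_s$ is the bridge law of duration $s$. The loop soup of intensity $\theta$ is the Poisson process of intensity $\theta\mu_D$ [LW]. Two loops are in the same *cluster* if a finite chain of intersecting loops joins them. We write $A\leftrightarrow B$ if some cluster meets both $A$ and $B$, and $f\asymp g$ if $f/g$ lies between two positive constants.

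We give a new proof of the main theorem of Enguehard [E].

**Theorem 1** ([E, Theorem 1.1]). *Let $\theta\in(0,1/2]$ and $\rho\in(0,1)$. For the loop soup in the unit disc $\mathbb D$,*

$$
\mathbb P(\rho\,\partial\mathbb D\leftrightarrow r\,\partial\mathbb D)\asymp|\log r|^{\theta-1}\qquad\text{as } r\to0 .
$$

### Previous results

Jego, Lupu and Qian [JLQ] proved that this probability is $|\log r|^{\theta-1+o(1)}$. They conjectured that it is asymptotic to a constant times $|\log r|^{\theta-1}$, as it is at $\theta=1/2$ by the coupling with the Gaussian free field. Theorem 1 has since been obtained in three ways.

- Enguehard [E] sandwiches a truncated soup between two random coverings of the half-line. The coverings are compared using the bubble decomposition, the $\mathrm{SLE}_{8/3}$ description of Brownian boundaries and Beffara's one-point estimate. They are analysed using subordinators and Tauberian theorems. The small loops are then restored through an exponential decay estimate and a count of uncovered gaps.
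- Cai and Gao [CG] independently deduce the theorem, for more general outer curves, from a formula for Malliavin–Kontsevich–Suhov measures. They use the existence and asymptotics of the SLE loop measure, the estimates of Field and Lawler [FL], an iterated exploration of clusters, and distortion bounds for conformal maps.
- According to [CG, Remark 1.7], Cai, Liu, Qian, Sun and Wu have also obtained the estimate. I have not seen their proof and cannot compare with it.

### What is new

The new contribution is the proof, which occupies Sections 2 and 3. It treats all loops at once and uses none of the tools just listed. Besides textbook facts about Brownian motion and Poisson processes, it uses two standard results.

**(CI)** The map $z\mapsto-\log z$ sends the traces of the loop soup in $\mathbb D$ to those of the loop soup in the half-cylinder $(0,\infty)\times(\mathbb R/2\pi\mathbb Z)$. This is conformal invariance; see [LW, Proposition 6] and [JLQ, Section 1.2].

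**(SW)** If $\theta\le1/2$, then almost surely every cluster in $\mathbb D$ is at positive distance from $\partial\mathbb D$. This is due to Sheffield and Werner [SW, Theorem 1.5 and Sections 9–11], whose intensity parameter is $c=2\theta$.

The statement (SW) is qualitative, and serves only to show that *some* annulus is crossed with probability less than one. The proofs in [E] and [CG] also need this fact, which fails for $\theta>1/2$.

The idea is as follows. On the half-cylinder, consider the leftmost point connected to the circle at abscissa $x$. For this point to be near abscissa $t$, two independent things must happen. The loops to the right of $t$ must make a crossing of length $x-t$, and no loop may carry that crossing further to the left. The second event has probability of order $t^{-\theta}$. Summing over $t$ gives

$$
(\text{crossing probability})\times\sum_{1\le t\le x}t^{-\theta}\asymp1 .
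$$

This imitates the last-exit decomposition of renewal theory. One-dimensional loop soups have an exact renewal structure [LL, Section 3]. The analogy with the planar soup, including the role of the leftmost point, is pointed out in [JLQ]. The use of loops surrounding the cylinder as barriers follows [E]. Estimates of the type of Lemmas 1 and 2 appear in [FL, JLQ, E]; we prove the versions we need from (1).

In Section 4 the same method gives the other two percolation theorems of [E]. We do not address the conjectured exact asymptotic, or the independent theorem of [E] on boundary excursions.

## 2. Two estimates on the loop measure

We work on the cylinder $\mathfrak C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with the first coordinate horizontal. Let $S_t$ be the circle at abscissa $t$. The *left end* of a loop is its smallest abscissa, and its *width* is the length of its horizontal projection.

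A path *makes a circuit in* $[u,v]$ if some subpath is a non-contractible closed curve with abscissae in $[u,v]$. Such a circuit meets every path from $S_u$ to $S_v$.

Fix $\theta>0$ and $\tau\ge0$. Let $\mu$ be $\mu_{\mathfrak C}$ restricted to loops of duration at least $\tau$, and take a Poisson process of intensity $\theta\mu$. Theorem 1 concerns $\tau=0$. Constants $c,C>0$ may depend on $\theta$, $\tau$ and the fixed lengths $h,y,a,b$ below, but never on $s,t,x,n$.

The heat kernel of $\mathfrak C$ is the product of those of the line and the circle. Hence

$$
k_s(z,z')\le k_s(z,z)=\frac{\vartheta(s)}{2\pi\sqrt{2\pi s}},
\qquad
1\le\vartheta(s):=\sum_{j\in\mathbb Z}e^{-j^2s/2}\le1+\sqrt{2\pi/s}.
$$

A bridge of duration $s$ has width $\sqrt s\,R$, where $R$ is the range of a standard one-dimensional Brownian bridge. The maximum of that bridge exceeds $m$ with probability $e^{-2m^2}$, so $\mathbb E R=\sqrt{\pi/2}$ and $\mathbb E R^2<\infty$. Put $s=u^2$ in (1) and use translation invariance. For every measurable $f\ge0$ we get

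$$
\int f(\text{left end},\text{width})\,d\mu
=\sqrt{\frac2\pi}\;\mathbb E\int_0^\infty\!\!\int_{\mathbb R}f(\xi,uR)\,d\xi\;g(u)\,\frac{du}{u^2}, \tag{2}
$$

where $g(u)=\vartheta(u^2)\mathbf 1_{u\ge\sqrt\tau}$. Note that $|g(u)-1|\le\max(\sqrt{2\pi},\sqrt\tau)/u$.

For $t\ge0$ and $h>0$, define two sets of loops:

- $X(t,h)$ consists of the loops with positive left end that meet both $S_t$ and $S_{t+h}$;
- $Y(t,h)$ consists of the loops of $X(t,h)$ that make a circuit in $[t+h,t+2h]$.

**Lemma 1.** *We have $\big|\mu(X(t,h))-\log(1+t/h)\big|\le C_\tau/h$, where $C_\tau$ depends only on $\tau$.*

*Proof.* A loop of width $v$ is in $X(t,h)$ when its left end $\xi$ satisfies $0<\xi\le t$ and $\xi+v\ge t+h$. These $\xi$ form a set of length $\phi(v)=\min\{t,(v-h)_+\}$. Apply (2) and substitute $v=uR$. With $g$ replaced by $1$, the result is

$$
\sqrt{\frac2\pi}\;\mathbb E[R]\int_0^\infty\phi(v)\frac{dv}{v^2}
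=\int_0^\infty\phi'(v)\frac{dv}{v}=\log\frac{t+h}{h}.
$$

Since $\phi(v)\le v\mathbf 1_{v>h}$, the error is at most a constant depending on $\tau$ times $\mathbb E[R^2]\int_h^\infty v^{-2}dv=\mathbb E[R^2]/h$. ∎

**Lemma 2.** *For fixed $h>0$, we have $\mu\big(X(t,h)\setminus Y(t,h)\big)\le C$ for all $t\ge0$.*

*Proof.* Subtracting the cases $\tau=0$ and $\tau=1$ of Lemma 1 shows that loops of duration less than $1$ contribute at most $C$. It remains to treat durations $s\ge1$. Write $I=[t+h,t+2h]$.

Start a Brownian motion on $S_t$ and cut it into successive round trips $S_t\to S_{t+h}\to S_t$. Up to rotation, these are independent and identically distributed. The duration $T$ of a trip satisfies $\mathbb P(T>s)\le Cs^{-1/2}$. A trip makes a circuit in $I$ with some probability $q$ that does not depend on $t$. We have $q>0$, because Brownian motion can follow any prescribed curve closely. Let $\sigma$ be the time at which the first successful trip ends. Since $s\mapsto s^{1/4}$ is subadditive,

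$$
\mathbb E[\sigma^{1/4}]\le\sum_{j\ge0}(1-q)^j\,\mathbb E[T^{1/4}]\le C/q .
$$

For a path $B$, let $\eta$ be its hitting time of $S_t$. Let $A_s$ be the event that $\eta\le s/2$ and that $B$ makes no circuit in $I$ during $[\eta,\eta+s/4]$. If a loop of duration $s$ lies in $X(t,h)\setminus Y(t,h)$, then it or its time reversal lies in $A_s$. The bridge law is invariant under reversal, so up to a factor $2$ it suffices to bound the mass of $A_s$.

The event $A_s$ is determined by time $3s/4$. The Markov property at times $3s/4$ and $\eta$ gives

$$
k_s(z,z)\,\mathbb P_s^{z,z}(A_s)
=\mathbb E^z\big[\mathbf 1_{A_s}\,k_{s/4}(B_{3s/4},z)\big]
\le \frac{C}{\sqrt s}\;\mathbb P^z(\eta\le s/2)\;\mathbb P(\sigma>s/4).
$$

By the reflection principle, $\int_{\mathfrak C}\mathbb P^z(\eta\le s/2)\,dz=C\sqrt s$. So by (1), the loops of duration at least $1$ contribute at most

$$
C\int_1^\infty\mathbb P(4\sigma>s)\,\frac{ds}{s}=C\,\mathbb E\log_+(4\sigma)\le C\log(2/q). \tag{3}
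$$

The last step uses $\log_+v\le4\log(1+v^{1/4})$ and Jensen's inequality. ∎

A set of loops of mass $m$ contains no loop of the soup with probability $e^{-\theta m}$. The two lemmas therefore give, for fixed $h$ and all $t\ge0$,

$$
\mathbb P\big(\text{no loop in }X(t,h)\big)\asymp\mathbb P\big(\text{no loop in }Y(t,h)\big)\asymp(1+t)^{-\theta}. \tag{4}
$$

## 3. The telescoping argument

Let $\mathcal L_t$ be the set of loops of the soup whose left end exceeds $t$. Thus $\mathcal L_0$ is the soup in the half-cylinder, and connections refer to $\mathcal L_0$ unless stated otherwise. For $0\le t<x$, put

$$
p(t,x)=\mathbb P(S_t\leftrightarrow S_x),\qquad U(x)=\int_0^x(1+t)^{-\theta}\,dt .
$$

The event $\{S_t\leftrightarrow S_x\}$ increases with $t$ and decreases with $x$, and $p(0,x)=0$. Also, $\mathcal L_t$ is distributed as $\mathcal L_0$ translated by $t$.

**Proposition 3.** *Suppose that $p(a,b)<1$ for some $0<a<b$. Then for every $y>0$,*

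$$
p(y,x)\asymp 1/U(x)\qquad\text{as }x\to\infty .
$$

*Proof of the lower bound.* Let $x\ge2y$ and $0\le t\le x$. Suppose that $S_{t+y}\leftrightarrow S_{2x}$ but $S_t\not\leftrightarrow S_{2x}$. A cluster making the first connection avoids $S_t$. This has two consequences.

- The cluster lies to the right of $S_t$, so $S_{t+y}\leftrightarrow S_{2x}$ in $\mathcal L_t$.
- The soup has no loop in $Y(t,y)$. Indeed, the cluster crosses from $S_{t+y}$ to $S_{t+2y}$, so it would contain such a loop and hence meet $S_t$.

These two events are independent, because loops of $Y(t,y)$ have left end at most $t$. The first has probability $p(y,2x-t)\le p(y,x)$. By (4),

$$
p(t+y,2x)-p(t,2x)\le C(1+t)^{-\theta}\,p(y,x).
$$

Sum over the multiples $t$ of $y$ in $[0,x]$. The left side telescopes, and we obtain

$$
p(x,2x)\le C\,U(x)\,p(y,x).
$$

A single loop of $X(x,x)$ joins $S_x$ to $S_{2x}$. Hence $p(x,2x)\ge1-e^{-\theta\mu(X(x,x))}$, and by Lemma 1 the right side tends to $1-2^{-\theta}>0$. So $p(y,x)\ge c/U(x)$ for large $x$.

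*Proof of the upper bound.* Put $w=b+y$. Let $x>2w$ and $0\le t\le x/2$. Consider three events:

1. the soup has no loop in $X(t,a)$;
2. $S_{t+a}\not\leftrightarrow S_{t+b}$ in $\mathcal L_t$;
3. $S_{t+w}\leftrightarrow S_x$ in $\mathcal L_{t+b}$.

They depend on the loops with left end in $(0,t]$, $(t,t+b]$ and $(t+b,\infty)$ respectively. For event 2, this is because a chain from $S_{t+a}$ can be stopped at its first loop meeting $S_{t+b}$. So the three events are independent. The first has probability at least $c(1+t)^{-\theta}$ by (4). The second has probability $1-p(a,b)>0$. The third has probability $p(y,x-t-b)\ge p(y,x)$.

Events 1 and 2 together imply $S_t\not\leftrightarrow S_x$. Otherwise, follow a chain from $S_x$ up to its first loop meeting $S_{t+a}$. By event 1, this loop avoids $S_t$. The stopped chain therefore lies in $\mathcal L_t$, which contradicts event 2.

Event 3 implies $S_{t+w}\leftrightarrow S_x$. Therefore

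$$
p(t+w,x)-p(t,x)\ge c(1+t)^{-\theta}\,p(y,x).
$$

Sum over the multiples $t$ of $w$ in $[0,x/2]$. The left side telescopes to at most $1$, and $U(x/2)\ge U(x)/2$. So $1\ge c\,U(x)\,p(y,x)$. ∎

**Proof of Theorem 1.** Take $\tau=0$ and $\theta\le1/2$. By (CI), the probability in the theorem is $p(|\log\rho|,|\log r|)$. Since $U(x)\asymp x^{1-\theta}$, we only need to check the hypothesis of Proposition 3.

By (4), with positive probability some loop $\ell\in\mathcal L_0$ makes a circuit. By (SW), there are then rationals $0<a<b$ such that the cluster of $\ell$ lies strictly to the right of $S_a$ and $\ell$ lies to the left of $S_b$. A cluster joining $S_a$ to $S_b$ would contain $\ell$, so there is no such cluster. There are countably many rational pairs, so $p(a,b)<1$ for one of them. ∎

## 4. The truncated soup

This section is not needed for Theorem 1.

**Theorem 2** ([E, Theorems 1.2 and 1.3]). *Let $\tau>0$ and $y>0$.*

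*(a) As $x\to\infty$, we have $p(y,x)\asymp x^{\theta-1}$ if $\theta<1$, and $p(y,x)\asymp1/\log x$ if $\theta=1$. In both cases all clusters of $\mathcal L_0$ are almost surely bounded.*

*(b) If $\theta>1$, then almost surely $\mathcal L_0$ has exactly one unbounded cluster and finitely many bounded clusters.*

*Proof.* Since $\tau>0$, formula (2) shows that the loops with left end in a bounded interval have finite mass.

(a) With positive probability no loop of $\mathcal L_0$ meets $S_1$. So $p(1,2)<1$, and Proposition 3 gives the estimates. An unbounded cluster would join some $S_n$, $n\in\mathbb N$, to every $S_x$ with $x>n$. This has probability zero, because $p(n,x)\to0$.

(b) We show that one unbounded cluster contains all but finitely many loops. For $n\ge2$, put $\delta_n=1/\lceil(\log n)^{2/3}\rceil$. Cut $[n+1,n+2]$ into closed intervals of length $\delta_n$, called the *cells of generation $n$*.

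Let $I$ be such a cell. A round trip $S_n\to S_{n+1}\to S_n$ makes a circuit in $I$ with probability $q\ge e^{-C/\delta_n}$. Indeed, after reaching $S_{n+1}$ it suffices to follow, within distance $\delta_n/100$, this curve of bounded length:

- go horizontally to the three-quarter point of $I$;
- return to the middle circle of $I$ during a half turn;
- follow that circle for a full turn, which crosses the first segment at a right angle.

This takes $O(1/\delta_n)$ steps on the scale $\delta_n$. By scaling and the strong Markov property, each step succeeds with conditional probability bounded below.

The proof of Lemma 2 used the interval $I$ only through $q$. By Lemma 1 and (3), the loops of $X(n,1)$ that make a circuit in $I$ thus have mass at least $\log n-C/\delta_n$. The probability that some cell of generation $n$ has no such loop in the soup is at most

$$
\delta_n^{-1}e^{C/\delta_n}\,n^{-\theta}=n^{-\theta+o(1)} .
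$$

Next, use (2) and the classical small-ball bound $\mathbb P(R\le\varepsilon)\le Ce^{-c/\varepsilon^2}$. The expected number of loops with left end in $[n+1,n+2]$ and width at most $2\delta_n$ is at most

$$
C\,\mathbb P(R\le2\delta_n/\sqrt\tau)\le Ce^{-c(\log n)^{4/3}} .
$$

Both bounds are summable. By the Borel–Cantelli lemma, almost surely there is an $n_0$ such that the following hold for all $n\ge n_0$.

- For each cell $I$ of generation $n$, the soup has a loop $\ell_I\in X(n,1)$ that makes a circuit in $I$.
- Each loop with left end in $[n+1,n+2]$ has width greater than $2\delta_n$. It therefore crosses a cell $I$ of generation $n$ or $n+1$, and meets $\ell_I$.

A loop $\ell_I$ of generation $n+1$ meets $S_{n+1}$ and $S_{n+2}$, so it meets every $\ell_J$ of generation $n$. Hence all the $\ell_I$ lie in one unbounded cluster. This cluster contains every loop with left end at least $n_0+1$, and $\mathcal L_0$ has only finitely many other loops. ∎
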